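\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notations}[section]
\newtheorem{example}{Example}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\FH}{\mathcal{F}[\mathbf{H}]}
\newcommand{\prim}{\mathrm{Prim}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\fp}{\mathbin{\square}}

\title{Double bialgebra structures on the Aguiar--Ardila\\ Hopf algebra of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

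\begin{document}
\maketitle

\begin{abstract}
Foissy studied four coproducts on the species of hypergraphs and found a contraction-extraction coproduct for each of the two cocommutative ones. For the other two, which go back to Aguiar and Ardila, the existence of a second coproduct was left open. We extend his theorem to all four cases. The new coproduct is explicit, has integer coefficients and has the expected counit. It is dual to an associative product of hypergraphs on a fixed set of vertices.

We then show that this Hopf algebra is cofree, and deduce another double bialgebra structure, with rational coefficients, which extends the contraction coproduct of graphs and simplicial complexes.

Finally, we prove that the advantages of these two structures cannot be combined, and that no second coproduct has nonnegative coefficients, whatever its counit.
\end{abstract}

\noindent\textbf{\textit{AMS classification.}} 16T05 16T30 05C15 05C65

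\tableofcontents

\section*{Introduction}

A hypergraph $G$ can be restricted to a set $I$ of vertices in two ways. Keeping the edges contained in $I$ gives a hypergraph $G_I$, and intersecting all the edges with $I$ gives a hypergraph $G^I$. Choosing one restriction on each side of a tensor product, Foissy \cite{Foissy} obtains four coproducts on the species $\bfH$ of hypergraphs, and on the algebra $\FH$ of their isoclasses. By \cite[Theorem 1.4]{Foissy}, the cocommutative coproducts $\Delta^{(\subset,\subset)}$ and $\Delta^{(\cap,\cap)}$ cointeract with contraction-extraction coproducts $\delta^{(\subset)}$ and $\delta^{(\cap)}$ respectively. This gives two double bialgebras, each with its chromatic polynomial. Their second counit is the character $\epsilon_\delta$ which detects hypergraphs without nontrivial edges.

This paper is about the mixed coproduct
\[\Delta(G)=\Delta^{(\subset,\cap)}(G)=\sum_{V(G)=I\sqcup J}G_I\otimes G^J,\]
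which comes from the work of Aguiar and Ardila \cite{AA}, and about its opposite $\Delta^{(\cap,\subset)}$. The associated chromatic polynomial is that of Aval, Karaboghossian and Tanasa \cite{AKT}. We call \emph{second coproduct} any $\delta$ such that $(\FH,m,\Delta,\delta)$ is a double bialgebra. Let $\lambda_0$ be the character equal to $1$ on all hypergraphs. The coproducts $\delta^{(\subset)}$ and $\delta^{(\cap)}$ have five properties, which one may also ask of $\delta$:
\begin{itemize}
\item[(S)] $\delta$ comes from a contraction-extraction coproduct on the species $\bfH$.
\item[(Z)] The coefficients of $\delta$ in the basis of hypergraphs are integers.
\item[(G)] On graphs, $\delta$ is the usual contraction coproduct.
\item[(I)] $\lambda_0$ is invertible for the convolution of $\delta$.
\item[(N)] The coefficients of $\delta$ are nonnegative rational numbers.
\end{itemize}

No second coproduct for $\Delta$ is found in \cite{Foissy}, and two obstructions are given there. Proposition 2.6 excludes a coproduct of counit $\epsilon_\delta$ satisfying (Z) and (I), when the inverse of $\lambda_0$ is integer-valued. Corollary 2.7 excludes certain sums of contractions. Among related works, the double bialgebras of \cite{EF,FoissyBool} are built on restriction coproducts. For extended generalized permutahedra, Fl{\o}ystad and Manchon \cite{FM} obtain a cointeraction in a different sense, based on measuring algebras. In \cite{FoissyCTB}, Foissy shows that a combinatorial twisted bialgebra need not have a combinatorial double structure, and introduces a notion of quasi-cocommutativity in this connection. To our knowledge, the existence of a second coproduct for $\Delta$ has remained open.\\

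We first prove that one exists, already for species and over $\Z$ (Theorem \ref{theomain}). Thus \emph{each of the four twisted bialgebras of hypergraphs has a contraction-extraction coproduct with integer coefficients and counit $\epsilon_\delta$}. In the mixed cases, it is
\[\delta(G)=\sum_{G\leq K\diamond L}M_K\otimes M_L,\qquad
M_K=\sum_{H\geq K}(-1)^{|E(H)\setminus E(K)|}H,\]
where $\leq$ is the inclusion of sets of edges and $\diamond$ is an associative product of hypergraphs with the same vertices (Definition \ref{defdiamond}). This coproduct does not merge any vertices, and Proposition \ref{propspecies} shows to what extent this is forced.

Next, we prove that $(\FH,\Delta)$ is cofree. This gives another second coproduct, which depends on choices and satisfies (G) and (I), see Corollary \ref{corgraphs}. The last section shows that nothing more can be obtained. The complete answer is Theorem \ref{theoclass}: \emph{a set of properties among the five above can be realized by a second coproduct if, and only if, it is contained in $\{\mathrm{(S)},\mathrm{(Z)}\}$ or in $\{\mathrm{(G)},\mathrm{(I)}\}$}. In particular, the hypotheses on the counit and on the values of the inverse can be removed from \cite[Proposition 2.6]{Foissy}, and \cite[Corollary 2.7]{Foissy} extends to all coproducts with nonnegative coefficients.

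Several of our tools have earlier models. The free product, its unique factorization and the basis $(M_K)$ are adapted from the work of Crapo and Schmitt on matroids \cite{CS1,CS2}. Sanchez \cite{Sanchez} applies M\"obius inversion to Hopf monoids in general, and to cocommutative hypergraphs with a different free product. The compatibility of $\diamond$ with the free product imitates that of the Tits product of set compositions with concatenation \cite{AM}. Second coproducts on quasishuffle algebras are constructed in \cite{FoissyCofree}.

\begin{notation}
\begin{enumerate}
\item The base field $\K$ has characteristic zero.
\item For a graded connected bialgebra $B$, we write $\varepsilon$ for the counit, $B_+$ for its kernel, $B_{<n}$ for the sum of the components of degree $<n$, and $\prim(B)$ for the space of primitive elements. The convolution of $\Delta$ is denoted by $*$. Exponentials, logarithms and commutators of linear maps refer to $*$.
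\item A coalgebra is cofree if it is isomorphic to a space of words $T(W)$ with the deconcatenation coproduct.
\end{enumerate}
\end{notation}

\section{Reminders}

\subsection{Twisted bialgebras of hypergraphs}

We follow the conventions of \cite{Foissy}. A hypergraph $G$ on a finite set $X=V(G)$ is given by a set $E(G)$ of subsets of $X$, its edges, which contains $\emptyset$ and all the singletons. The other edges are called nontrivial and form the set $E^+(G)$. The hypergraphs on $X$ form a set $\calH[X]$, which is a basis of $\bfH[X]$. For $G,K\in\calH[X]$, we write $G\leq K$ if $E(G)\subseteq E(K)$. The smallest hypergraph on $X$ is denoted by $O_X$. We denote by $T_1$ the hypergraph with one vertex and, for $n\geq2$, by $T_n$ the hypergraph on $n$ vertices whose only nontrivial edge is the whole set.

For $I\subseteq X$, the hypergraphs $G_I,G^I\in\calH[I]$ are defined by
\[E(G_I)=\{e\in E(G)\mid e\subseteq I\},\qquad E(G^I)=\{e\cap I\mid e\in E(G)\}.\]
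They are written $G_{\mid_\subset I}$ and $G_{\mid_\cap I}$ in \cite{Foissy}. The disjoint union $m$ and the maps $\Delta_{I,J}(G)=G_I\otimes G^J$ make $\bfH$ a commutative twisted bialgebra. In the iterated coproduct $\Delta_{I_1,\ldots,I_k}(G)$, the edges of the $j$-th factor are
\begin{equation}\label{eqiter}
e\cap I_j,\qquad\mbox{for } e\in E(G)\mbox{ such that } e\subseteq I_1\sqcup\ldots\sqcup I_j.
\end{equation}
Passing to isoclasses gives the Hopf algebra $(\FH,m,\Delta)$, graded by the number of vertices. As an algebra, it is the polynomial ring on connected hypergraphs.

We put $\lambda_0(G)=1$ for all $G$. We put $\epsilon_\delta(G)=1$ if $E^+(G)=\emptyset$, and $\epsilon_\delta(G)=0$ otherwise.

\subsection{Double bialgebras}

Let $B$ and $C$ be graded connected commutative bialgebras, and let $R$ be a commutative algebra. An algebra morphism $\phi:C\longrightarrow B\otimes R$ will be called \emph{admissible} if
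\[(\varepsilon\otimes\id)\circ\phi=\varepsilon(\cdot)1_R,\qquad
(\Delta\otimes\id)\circ\phi=m_{1,3,24}\circ(\phi\otimes\phi)\circ\Delta,\]
where $m_{1,3,24}(a\otimes b\otimes c\otimes d)=a\otimes c\otimes bd$. Equivalently, $\phi$ extends to a morphism of $R$-bialgebras from $C\otimes R$ to $B\otimes R$. In this case $f\mapsto(f\otimes\id)\circ\phi$ is a morphism of convolution algebras from $B^*$ to $\mathrm{Hom}(C,R)$. It commutes with $\exp$ and $\log$, as these series are locally finite.

A \emph{second coproduct} on $B$ is an admissible map $\delta:B\longrightarrow B\otimes B$ such that $(B,m,\delta)$ is a bialgebra. Then $(B,m,\Delta,\delta)$ is called a double bialgebra. Admissibility gives
\[\delta(B_+)\subseteq B_+\otimes B,\qquad \delta(B_+^2)\subseteq B_+^2\otimes B,\qquad
\delta(\prim(B))\subseteq\prim(B)\otimes B.\]
For a character $\nu$, the map $\phi_\nu=(\id\otimes\nu)\circ\delta$ is an endomorphism of $(B,m,\Delta)$. The convolution of $\delta$ is given on characters by $\mu\star\nu=\mu\circ\phi_\nu$.

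A \emph{contraction-extraction coproduct} on $\bfH$, compatible with $m$ and $\Delta$, is a family of linear maps $\delta_\sim:\bfH[X]\longrightarrow\bfH[X/{\sim}]\otimes\bfH[X]$, indexed by the equivalences $\sim$ on finite sets $X$, with the following properties \cite{FoissyFock}.
\begin{itemize}
\item[(C1)] The family is natural with respect to bijections.
\item[(C2)] $(\id\otimes\delta_{\sim'})\circ\delta_\sim$ equals $(\delta_{\overline{\sim}}\otimes\id)\circ\delta_{\sim'}$ if $\sim'$ is finer than $\sim$, and $0$ otherwise. Here $\overline{\sim}$ is the equivalence induced on $X/{\sim'}$.
\item[(C3)] There is a character $\epsilon$, the counit, such that $\sum_\sim(\epsilon\otimes\id)\circ\delta_\sim=\id$, and such that $(\id\otimes\epsilon)\circ\delta_\sim$ is $\id$ if $\sim$ is the equality and $0$ otherwise.
\item[(C4)] For $G\in\calH[I]$ and $G'\in\calH[J]$, $\delta_\sim(GG')$ equals $\delta_{\sim_I}(G)\delta_{\sim_J}(G')$ if $\sim$ has the form $\sim_I\sqcup\sim_J$, and $0$ otherwise. The empty hypergraph $1$ is sent to $1\otimes1$.
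\item[(C5)] $(\Delta_{I/\sim_I,J/\sim_J}\otimes\id)\circ\delta_{\sim_I\sqcup\sim_J}
=m_{1,3,24}\circ(\delta_{\sim_I}\otimes\delta_{\sim_J})\circ\Delta_{I,J}$.
\end{itemize}
For such a family, $\sum_\sim\delta_\sim$ induces a second coproduct on $\FH$, of counit $\epsilon$ \cite{FoissyFock}.

By \cite[Theorem 1.4]{Foissy}, the coproduct $\Delta^{(\subset,\subset)}_{I,J}(G)=G_I\otimes G_J$ has the second coproduct
\begin{equation}\label{eqcontr}
\delta^{(\subset)}(G)=\sum_\sim G/{\sim}\otimes\prod_{Y\in V(G)/\sim}G_Y,
\end{equation}
of counit $\epsilon_\delta$. The sum is over the equivalences such that $G_Y$ is connected for each class $Y$, and the edges of $G/{\sim}$ are the images of those of $G$. Property (G) means that $\delta=\delta^{(\subset)}$ on graphs.

\section{A second coproduct on the species of hypergraphs}

\subsection{The free product}

\begin{defi}
Let $K\in\calH[I]$ and $L\in\calH[J]$, with $I$ and $J$ disjoint. Their free product $K\fp L\in\calH[I\sqcup J]$ is defined by
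\[E(K\fp L)=E(K)\cup\{e\subseteq I\sqcup J\mid e\cap J\neq\emptyset,\ e\cap J\in E(L)\}.\]
A cut of $K\in\calH[X]$ is a nonempty set $J\subseteq X$ such that, for each $e\subseteq X$ meeting $J$,
\[e\in E(K)\Longleftrightarrow e\cap J\in E(K).\]
Equivalently, $K=K_{X\setminus J}\fp K_J$. A nonempty hypergraph is irreducible if its set of vertices is its only cut.
\end{defi}

The free product is associative. Indeed, for either bracketing of three factors, a nonempty set is an edge exactly when its trace on the last factor that it meets is an edge of this factor.

\begin{lemma}\label{lemcuts}
Let $J$ and $J'$ be cuts of $K\in\calH[X]$.
\begin{enumerate}
\item If $Y\subseteq X$ meets $J$, then $Y\cap J$ is a cut of $K_Y$.
\item The cuts of $K_J$ are the cuts of $K$ contained in $J$.
\item If $J\cap J'\neq\emptyset$, then $J\cap J'$ is a cut of $K$.
\item If $J\cap J'=\emptyset$, then each subset of $X$ meeting $J$ is an edge of $K$.
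\end{enumerate}
\end{lemma}

\begin{proof}
1. For $e\subseteq Y$, we have $e\cap(Y\cap J)=e\cap J$.

2. One inclusion follows from the first item. If $Y$ is a cut of $K_J$ and $e$ meets $Y$, then $e$, $e\cap J$ and $e\cap Y$ are all edges or all non-edges. So $Y$ is a cut of $K$.

3. By the first item $J\cap J'$ is a cut of $K_J$, and the second item applies.

4. Let $e$ meet $J$, let $a\in J'$, and put $f=(e\cap J)\cup\{a\}$. As $f\cap J'=\{a\}$, the set $f$ is an edge. Hence $f\cap J=e\cap J$ is an edge, and so is $e$.
\end{proof}

Let $e\subseteq X$ be a non-edge of $K$. By the fourth item, two cuts of $K_e$ always meet. By the third one, $K_e$ has a smallest cut. We call it the \emph{core} of $e$ and denote it by $c_K(e)$. It is a non-edge of $K$, so it has at least two elements. The first two items give
\begin{equation}\label{eqcore}
c_K(e)=c_K(e\cap J)\qquad\mbox{for each cut $J$ of $K$ meeting the non-edge $e$.}
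\end{equation}

\subsection{The internal product}

Let $K,L\in\calH[X]$. A set $Y\subseteq X$ is \emph{stable} in $K$ if it contains no nontrivial edge, that is, if $K_Y=O_Y$. We say that $K$ \emph{absorbs} $L$ if each stable set of $K$ is stable in $L$.

\begin{defi}\label{defdiamond}
For $K,L\in\calH[X]$, we define $K\diamond L\in\calH[X]$ as follows. Each edge of $K$ is an edge of $K\diamond L$. A non-edge of $K$, of core $Y$, is an edge of $K\diamond L$ exactly in the two following cases:
\begin{itemize}
\item $Y$ is stable in $K$, and $Y\in E(L)$.
\item $Y$ is not stable in $K$, and $K_Y$ does not absorb $L_Y$.
\end{itemize}
\end{defi}

\begin{example}\label{exdiamond}
A pair is an edge of $K\diamond L$ if, and only if, it is an edge of $K$ or of $L$. Suppose that $|X|=3$, $K\neq O_X$ and $X\notin E(K)$. Then $X$ is an edge of $K\diamond L$ if, and only if, some pair is an edge of $L$ but not of $K$.
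\end{example}

\begin{prop}\label{propdiamond}
Let $K,L,N\in\calH[X]$.
\begin{enumerate}
\item $(K\diamond L)_Y=K_Y\diamond L_Y$ for each $Y\subseteq X$.
\item $O_X\diamond L=L$.
\item A set is stable in $K\diamond L$ if, and only if, it is stable in both $K$ and $L$.
\item If $K$ absorbs $L$, then $K\diamond L=K$. In particular, $K\diamond O_X=K$.
\item If $X=I\sqcup J$, $K'\in\calH[I]$ and $K''\in\calH[J]$, then
\[(K'\fp K'')\diamond L=(K'\diamond L_I)\fp(K''\diamond L_J).\]
\item $(K\diamond L)\diamond N=K\diamond(L\diamond N)$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Whether $e$ is an edge of $K\diamond L$ depends only on $K_e$ and $L_e$.

2. If $J$ is a cut of a hypergraph, $a\in J$ and $b\notin J$, then $\{a,b\}$ is an edge. Therefore, in $O_X$, each set with at least two elements is its own core. As it is stable, the first case of the definition gives the result.

3. Since $K\leq K\diamond L$, a stable set of $K\diamond L$ is stable in $K$. If $Y$ is stable in $K$, then $(K\diamond L)_Y=O_Y\diamond L_Y=L_Y$.

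4. Let $Y$ be the core of a non-edge of $K$. If $Y$ is stable in $K$, it is stable in $L$, and $Y\notin E(L)$ because $|Y|\geq2$. Moreover, $K_Y$ absorbs $L_Y$. So neither case of the definition occurs.

5. We may assume that $J\neq\emptyset$. Put $K=K'\fp K''$, and let $e$ meet $J$. Either $e$ and $e\cap J$ are both edges of $K$, or, by (\ref{eqcore}), they are non-edges with the same core. In both situations, $e$ is an edge of $K\diamond L$ if, and only if, $e\cap J$ is. So $J$ is a cut of $K\diamond L$, and the first item identifies the two factors.

6. We use induction on $|X|$. If $K=O_X$, both sides are $L\diamond N$; this covers $|X|\leq1$. If $K$ has a cut $J\neq X$, we apply the fifth item to both sides, and then the induction hypothesis on $X\setminus J$ and on $J$.

Suppose now that $K\neq O_X$ is irreducible. By the first item and the induction hypothesis, the two sides have the same edges, except possibly $X$. If $X\in E(K)$, it is an edge of both. Otherwise, $X$ is its own core and is not stable in $K$. Hence, for each $H\in\calH[X]$,
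\begin{equation}\label{eqtop}
X\in E(K\diamond H)\Longleftrightarrow K\mbox{ does not absorb }H.
\end{equation}
By the third item, $K$ absorbs $L\diamond N$ if, and only if, it absorbs both $L$ and $N$. There are two cases.
\begin{itemize}
\item $K$ does not absorb $L$. By (\ref{eqtop}), $X$ is an edge of $K\diamond(L\diamond N)$. It is also an edge of $K\diamond L$, hence of $(K\diamond L)\diamond N$.
\item $K$ absorbs $L$. Then $(K\diamond L)\diamond N=K\diamond N$ by the fourth item. By (\ref{eqtop}), each side has the edge $X$ exactly when $K$ does not absorb $N$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
By items 1, 2 and 5, the map $(I_1,\ldots,I_k)\mapsto O_{I_1}\fp\ldots\fp O_{I_k}$ sends the Tits product of set compositions to $\diamond$.
\end{remark}

\subsection{The coproduct}

For $K\in\calH[X]$, let $u_K$ be the linear form on $\bfH[X]$ equal to $1$ on the hypergraphs $G\leq K$ and to $0$ on the others. By inclusion-exclusion, $(u_K)$ is the basis dual to the basis
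\[M_K=\sum_{H\geq K}(-1)^{|E(H)\setminus E(K)|}H,\qquad K\in\calH[X].\]
Note that $u_{O_X}=\epsilon_\delta$. For $X=I\sqcup J$, $L\in\calH[X]$, $K'\in\calH[I]$ and $K''\in\calH[J]$, we have
\begin{equation}\label{eqdual}
u_L\circ m_{I,J}=u_{L_I}\otimes u_{L_J},\qquad
(u_{K'}\otimes u_{K''})\circ\Delta_{I,J}=u_{K'\fp K''}.
\end{equation}
Indeed, $GG'\leq L$ means that $G\leq L_I$ and $G'\leq L_J$. Likewise, $G\leq K'\fp K''$ means that $G_I\leq K'$ and $G^J\leq K''$.

\begin{theo}\label{theomain}
For $G\in\calH[X]$, put
\[\delta_=(G)=\sum_{\substack{K,L\in\calH[X]\\ G\leq K\diamond L}}M_K\otimes M_L,\]
and put $\delta_\sim=0$ if $\sim$ is not the equality of $X$. This family is a contraction-extraction coproduct on $\bfH$, with integer coefficients and counit $\epsilon_\delta$. It is compatible with $m$, with $\Delta^{(\subset,\cap)}$ and with $\Delta^{(\cap,\subset)}$. Consequently, $\FH$ is a double bialgebra for each of the two mixed coproducts.
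\end{theo}

\begin{proof}
The coefficients are integers, and (C1) holds because $\diamond$ commutes with relabellings. The map $\delta_=$ is characterized by
\[(u_K\otimes u_L)\circ\delta_==u_{K\diamond L}.\]
Each instance of (C2)--(C5) in which a given equivalence is not an equality reads $0=0$. So only $\delta_=$ has to be considered.

Applying $u_K\otimes u_L\otimes u_N$, we see that (C2) is the associativity of $\diamond$. Similarly, (C3) for $\epsilon_\delta=u_{O_X}$ says that $O_X$ is a two-sided unit. Both facts are in Proposition \ref{propdiamond}.

Let $G\in\calH[I]$ and $G'\in\calH[J]$. By (\ref{eqdual}) and the first item of this proposition,
\[(u_K\otimes u_L)\big(\delta_=(GG')\big)=u_{K_I\diamond L_I}(G)\,u_{K_J\diamond L_J}(G')
=(u_K\otimes u_L)\big(\delta_=(G)\delta_=(G')\big).\]
As $\delta_=(1)=1\otimes 1$, this gives (C4). By (\ref{eqdual}) again,
\begin{align*}
(u_{K'}\otimes u_{K''}\otimes u_L)\circ(\Delta_{I,J}\otimes\id)\circ\delta_=&=u_{(K'\fp K'')\diamond L},\\
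(u_{K'}\otimes u_{K''}\otimes u_L)\circ m_{1,3,24}\circ(\delta_=\otimes\delta_=)\circ\Delta_{I,J}
&=u_{(K'\diamond L_I)\fp(K''\diamond L_J)}.
\end{align*}
These are equal by the fifth item, which gives (C5). As $m$ is commutative, exchanging the first two tensor factors gives (C5) for the opposite coproduct $\Delta^{(\cap,\subset)}$.
\end{proof}

\begin{example}
Let $\Gamma_k$ be the graph with three vertices and $k$ edges. Let $\Gamma_k^+$ be obtained from it by adding the edge of cardinality 3, and put $D_k=\Gamma_k-\Gamma_k^+$. Example \ref{exdiamond} gives, in $\FH$,
\begin{align*}
\delta(T_1)&=T_1\otimes T_1,\\
\delta(T_2)&=T_2\otimes T_1^2+T_1^2\otimes T_2-T_2\otimes T_2,\\
\delta(T_3)&=T_3\otimes \Gamma_0+(D_0-3D_1+3D_2-D_3)\otimes T_3\\
&\quad+3(2D_1-3D_2+D_3)\otimes\Gamma_1-3(D_1-2D_2+D_3)\otimes\Gamma_2.
\end{align*}
\end{example}

\subsection{Polynomial invariants}

The algebra $\K[t]$ is a double bialgebra, with $t$ primitive for $\Delta$ and group-like for $\delta$. Let $P_{\subset,\cap}(G)$ be the polynomial whose value at $n\geq1$ counts the maps $V(G)\longrightarrow\{1,\ldots,n\}$ which reach their maximum only once on each nontrivial edge \cite{AKT}. This defines a Hopf algebra morphism, whose value at $t=1$ is $\epsilon_\delta$ \cite[Section 2.1]{Foissy}. The three consequences of a double structure listed in the introduction of \cite{Foissy} now hold for it.

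\begin{cor}\label{corpoly}
Let $\delta$ be a second coproduct on $(\FH,m,\Delta)$ of counit $\epsilon_\delta$, for instance that of Theorem \ref{theomain}.
\begin{enumerate}
\item $P_{\subset,\cap}$ is the only double bialgebra morphism from $\FH$ to $\K[t]$.
\item Each Hopf algebra morphism from $\FH$ to $\K[t]$ equals $(P_{\subset,\cap}\otimes\lambda)\circ\delta$ for a unique character $\lambda$.
\item The antipode of $(\FH,m,\Delta)$ is $\big(P_{\subset,\cap}(\cdot)(-1)\otimes\id\big)\circ\delta$.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Theorem 3.9]{FoissyAntipode}, a Hopf algebra morphism from a connected double bialgebra to $\K[t]$ is determined by its value at $1$, and it preserves $\delta$ exactly when this value is the counit of $\delta$. This gives the first item. It also gives the second, since $P_{\subset,\cap}\circ\phi_\lambda$ has value $\lambda$ at $1$. Finally, $P_{\subset,\cap}(\cdot)(-1)$ is the inverse of $\epsilon_\delta$ for $*$, and the convolution morphism $f\mapsto(f\otimes\id)\circ\delta$ sends $\epsilon_\delta$ to $\id$.
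\end{proof}

\section{Extending the contraction coproduct of graphs}

\subsection{Cofreeness}

\begin{prop}\label{propcofree}
The monoid of isoclasses of hypergraphs, with the product $\fp$, is freely generated by the irreducible ones. The coalgebra $(\FH,\Delta)$ is cofree, and the classes of the $M_K$, with $K$ irreducible, form a basis of $\prim(\FH)$.
\end{prop}

\begin{proof}
Factorizations into irreducibles exist, by induction on the number of vertices. In such a factorization of $K$, the vertices of the last factor form a minimal cut, by the second item of Lemma \ref{lemcuts}.

Let $J\neq J'$ be minimal cuts of $K$. By the same lemma, they are disjoint, and each set meeting $J$ or $J'$ is an edge. Then each singleton of $J\cup J'$ is a cut, so $J=\{a\}$ and $J'=\{b\}$. The transposition of $a$ and $b$ is an automorphism of $K$. Hence $K$ determines the isoclass of its last factor and that of the product of the other factors. Uniqueness follows by induction.

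By (\ref{eqdual}), $\Delta_{I,J}(M_K)$ is $M_{K_I}\otimes M_{K_J}$ if $K=K_I\fp K_J$, and $0$ otherwise. Suppose that $K\simeq K'\fp K''$. The pairs $(I,J)$ such that $K=K_I\fp K_J$, $K_I\simeq K'$ and $K_J\simeq K''$ form one orbit under $\aut(K)$, with stabilizer isomorphic to $\aut(K')\times\aut(K'')$. So the classes $\widetilde M_K$ of $M_K/|\aut(K)|$ satisfy
\[\Delta(\widetilde M_K)=\sum_{K\simeq K'\fp K''}\widetilde M_{K'}\otimes\widetilde M_{K''},\]
where the sum is over pairs of isoclasses. They form a basis of $\FH$, by triangularity with respect to the number of edges. By unique factorization, $\Delta$ is the deconcatenation in this basis.
\end{proof}

\begin{remark}\label{rkcofree}
A coalgebra morphism between cofree coalgebras is bijective as soon as its restriction to primitive elements is. Indeed, modulo shorter words, it acts on words of length $k$ as the $k$-th tensor power of this restriction.
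\end{remark}

\subsection{An extension theorem}

In this paragraph, $B$ is any graded connected commutative bialgebra which is cofree. We use the classical universal property of shuffle algebras in the following form.

\begin{lemma}\label{lemuniv}
Let $\pi:B\longrightarrow W$ be a linear map which vanishes on $\K1+B_+^2$ and restricts to a bijection from $\prim(B)$ to $W$. Let $C$ be a graded connected commutative bialgebra and $R$ a commutative algebra. Then $\phi\mapsto(\pi\otimes\id)\circ\phi$ is a bijection from the admissible maps $C\longrightarrow B\otimes R$ to the linear maps $C\longrightarrow W\otimes R$ vanishing on $\K1+C_+^2$.
\end{lemma}

\begin{proof}
Give $T(W)$ the shuffle product and the deconcatenation coproduct. A morphism of $R$-coalgebras $\Phi:C\otimes R\longrightarrow T(W)\otimes R$ with $\Phi(1)=1$ is determined by its component $\omega:C\longrightarrow W\otimes R$ of length one, and any $\omega$ with $\omega(1)=0$ occurs. Its component of length $k$ is the $k$-fold coproduct followed by $\omega^{\otimes k}$ and by the product of $R$.

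The map $\Phi$ is multiplicative if, and only if, the coalgebra morphisms $\Phi\circ m$ and $m\circ(\Phi\otimes\Phi)$ have the same component of length one. This reads $\omega(ab)=\omega(a)\varepsilon(b)+\varepsilon(a)\omega(b)$, or equivalently $\omega(C_+^2)=0$. The lemma therefore holds for $T(W)$ and its projection onto $W$.

In particular, $\pi$ lifts to a bialgebra morphism $B\longrightarrow T(W)$. It is an isomorphism by Remark \ref{rkcofree}, so the lemma holds for $B$.
\end{proof}

\begin{theo}\label{theoext}
Let $\epsilon$ be a character of $B$ and $A$ a graded cocommutative subbialgebra of $B$. Let $\delta_A$ be a second coproduct on $A$, of counit $\epsilon_{\mid A}$. Assume that $\delta_A(a)=a\otimes a$ for some nonzero $a\in A$ of degree $1$. Then $\delta_A$ extends to a second coproduct on $B$, of counit $\epsilon$.
\end{theo}

\begin{proof}
\emph{Cogenerators.} The map $\varpi=\log(\id_B)$ is the identity on $\prim(B)$. Being the logarithm of an algebra morphism with values in a commutative algebra, it vanishes on $\K1+B_+^2$. So these two subspaces intersect trivially. Put $Q=\prim(B)/\K a$, and extend the canonical surjection to a linear map $\overline\pi:B\longrightarrow Q$ vanishing on $\K1+B_+^2$.

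Put $\ell=\log(\epsilon)=\epsilon\circ\varpi$. As $\ell(a)=\epsilon(a)=1$, Lemma \ref{lemuniv} applies to $\pi=(\ell,\overline\pi):B\longrightarrow\K\oplus Q$. For an admissible $\phi$, the map $(\ell\otimes\id)\circ\phi$ is the logarithm of $(\epsilon\otimes\id)\circ\phi$. Hence:
\begin{equation}\label{equnique}
\mbox{an admissible map $\phi$ is determined by $(\epsilon\otimes\id)\circ\phi$ and $(\overline\pi\otimes\id)\circ\phi$.}
\end{equation}

\emph{A coaction on $Q$.} The spaces $\K a\subseteq\prim(A)$ are right comodules over $(A,\delta_A)$, so their quotient $Q_A$ is one too. Choose a graded complement $U$ of $Q_A$ in $Q$. We extend the coaction of $Q_A$ to $\rho:Q\longrightarrow Q\otimes A$ by putting $\rho(u)=u\otimes a^n$ for $u\in U$ of degree $n$. This is again a counital coaction.

As $A$ is commutative and cocommutative, the Cartier--Milnor--Moore theorem gives $A=\K1\oplus\prim(A)\oplus A_+^2$. Therefore
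\begin{equation}\label{eqrho}
(\overline\pi\otimes\id)\circ\delta_A=\rho\circ\overline\pi\quad\mbox{on }A,
\end{equation}
since the two sides agree on $\prim(A)$ and vanish on the other summands.

\emph{The coproduct.} By Lemma \ref{lemuniv}, there is an admissible map $\delta:B\longrightarrow B\otimes B$ with components $\varpi$ on $\K\otimes B$ and $\rho\circ\overline\pi$ on $Q\otimes B$. Taking the exponential of the first component, we obtain
\begin{equation}\label{eqdelta}
(\epsilon\otimes\id)\circ\delta=\id,\qquad(\overline\pi\otimes\id)\circ\delta=\rho\circ\overline\pi.
\end{equation}
By (\ref{equnique}) and (\ref{eqrho}), $\delta$ agrees with $\delta_A$ on $A$.

The map $\psi=(\id\otimes\epsilon)\circ\delta$ is admissible, with $R=\K$. By (\ref{eqdelta}), $\epsilon\circ\psi=\epsilon$ and $\overline\pi\circ\psi=\overline\pi$. So $\psi=\id$, and $\epsilon$ is a two-sided counit.

Finally, $(\delta\otimes\id)\circ\delta$ and $(\id\otimes\delta)\circ\delta$ are admissible, with $R=B\otimes B$. Applying $\epsilon$ to the first factor gives $\delta$ in both cases. Applying $\overline\pi$ gives respectively $(\rho\otimes\id)\circ\rho\circ\overline\pi$ and $(\id\otimes\delta_A)\circ\rho\circ\overline\pi$, which are equal. By (\ref{equnique}), $\delta$ is coassociative.
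\end{proof}

A hypergraph is a \emph{simplicial complex} if each subset of an edge is an edge. Graphs are examples.

\begin{cor}\label{corgraphs}
There is a second coproduct $\delta'$ on $(\FH,m,\Delta)$, with rational coefficients and counit $\epsilon_\delta$, such that:
\begin{enumerate}
\item $\delta'(G)=\delta^{(\subset)}(G)$ for each simplicial complex $G$.
\item A character $\nu$ is invertible for the convolution of $\delta'$ if, and only if, $\nu(T_1)\neq0$. In particular, $\lambda_0$ is invertible.
\end{enumerate}
\end{cor}

\begin{proof}
Simplicial complexes are preserved by products, restrictions and contractions, and they satisfy $G_I=G^I$. So they span a cocommutative subbialgebra $A$ of $(\FH,m,\Delta)$, on which (\ref{eqcontr}) is a second coproduct. By Proposition \ref{propcofree}, Theorem \ref{theoext} applies with $a=T_1$ and $\epsilon=\epsilon_\delta$. We make all the choices over $\Q$.

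As $T_1$ is group-like for $\delta'$, an invertible character does not vanish on it. Conversely, suppose that $\nu(T_1)\neq0$. Then $\phi_\nu(T_1)=\nu(T_1)T_1$, and $\phi_\nu$ induces $(\id\otimes\nu)\circ\rho$ on $Q$. By (\ref{eqcontr}) and the definition of $\rho$, this map multiplies an element of degree $n$ by $\nu(T_1)^n$, modulo terms of smaller degree. So $\phi_\nu$ is bijective on primitive elements, hence bijective by Remark \ref{rkcofree}. The character $\mu=\epsilon_\delta\circ\phi_\nu^{-1}$ satisfies $\mu\star\nu=\epsilon_\delta$ and $\mu(T_1)\neq0$. Thus each element of the monoid of characters not vanishing on $T_1$ has a left inverse in it, and this monoid is a group.
\end{proof}

\begin{remark}
Taking $A=\K[a]$ in Theorem \ref{theoext}, each character of $B$ which is nonzero in degree $1$ is the counit of a second coproduct. This applies to the restriction-contraction Hopf algebra of matroids, which is cofree by \cite{CS1}.
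\end{remark}

\section{Negative results}

In this section, $\delta$ is an arbitrary second coproduct on $(\FH,m,\Delta)$. Its counit $\epsilon$ is not assumed to be $\epsilon_\delta$.

\begin{notation}
Let $\xi$ and $\zeta$ be the linear forms giving the coefficients of $T_1$ and $T_2$. Then $\xi^{*k}(G)$ is $k!$ if $G$ has $k$ vertices, and $0$ otherwise. In particular, $\lambda_0=\exp(\xi)$. We put $q=(\xi\otimes\id)\circ\delta$. This map vanishes on $1$ and on disconnected hypergraphs. If $\delta(G)=\sum a_{G',G''}G'\otimes G''$, admissibility gives
\begin{equation}\label{eqq}
q^{*k}(G)=(\xi^{*k}\otimes\id)\circ\delta(G)=k!\sum_{|V(G')|=k}\ \sum_{G''}a_{G',G''}G''.
\end{equation}
\end{notation}

\begin{lemma}\label{lemq}
If $\delta$ satisfies \textup{(G)} or \textup{(I)}, then $q(T_1)q(T_2)\neq0$.
\end{lemma}

\begin{proof}
Under (G), $q(T_1)=T_1$ and $q(T_2)=T_2$. Under (I), there is a character $\nu$ such that $\lambda_0\circ\phi_\nu=\lambda_0\star\nu=\epsilon_\delta$. Taking logarithms, $\nu\circ q=\xi\circ\phi_\nu=\log(\epsilon_\delta)$. This form has value $1$ on $T_1$ and $-1$ on $T_2$, so $\nu(q(T_1)q(T_2))=-1$.
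\end{proof}

\subsection{Integer coefficients}

\begin{prop}\label{propint}
Suppose that the coefficients of $\delta$ are rational, and that infinitely many primes divide none of their denominators. Then $q(T_1)q(T_2)=0$. This holds in particular under \textup{(Z)}.
\end{prop}

\begin{proof}
Let $p$ be one of these primes. Take a set $X$ with $p+1$ elements and a pair $\{a,b\}\subseteq X$. Let the nontrivial edges of $G\in\calH[X]$ be $X$ and all the pairs except $\{a,b\}$.

An ordered partition of $X$ into $p$ nonempty blocks consists of one pair and $p-1$ singletons. By (\ref{eqiter}), the factor carried by the pair is $T_2$, unless this pair is $\{a,b\}$ and is not the last block. In that case the factor is $T_1^2$, on which $q$ vanishes. Hence
\[q^{*p}(G)=\left(\left(\binom{p+1}{2}-1\right)p!+(p-1)!\right)q(T_1)^{p-1}q(T_2).\]
By (\ref{eqq}), the left side is zero modulo $p$, whereas the integer on the right is prime to $p$. A polynomial ring over $\Z/p\Z$ is a domain, so $q(T_1)q(T_2)$ is zero modulo $p$. As this holds for infinitely many primes, $q(T_1)q(T_2)=0$.
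\end{proof}

\begin{remark}
Under (G), $q(T_1)q(T_2)=T_1T_2$ is nonzero modulo each prime. So every prime occurs in the denominators of the coproduct $\delta'$ of Corollary \ref{corgraphs}, whatever choices are made.
\end{remark}

\subsection{Coproducts on the species}

The next statement may be compared with the obstruction of \cite{FoissyCTB} for combinatorial twisted double bialgebras. Here the maps $\delta_\sim$ are only assumed to be linear.

\begin{prop}\label{propspecies}
Let $(\delta_\sim)$ satisfy \textup{(C1)--(C5)}. Then $(\lambda_0\otimes\id)\circ\delta_\sim=0$ whenever $\sim$ is not an equality. In particular, \textup{(S)} implies $q(T_2)=0$.
\end{prop}

\begin{proof}
For a nonempty set $X$, put $q_X=(\lambda_0\otimes\id)\circ\delta_\approx$, where $\approx$ is the equivalence with the single class $X$. If $|X|=1$, then $q_X$ is the multiplication by a scalar, which is nonzero by (C3).

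Let $I_1,\ldots,I_k$ be the classes of an equivalence $\sim$, in any order. The iterated coproduct into singletons takes the same value on all the hypergraphs on a given set. Iterating (C5) therefore gives
\begin{equation}\label{eqorder}
(\lambda_0\otimes\id)\circ\delta_\sim=m_{I_1,\ldots,I_k}\circ(q_{I_1}\otimes\ldots\otimes q_{I_k})\circ\Delta_{I_1,\ldots,I_k}.
\end{equation}
It remains to prove that $q_X=0$ when $|X|\geq2$.

Let $G\in\calH[X]$ and $v\notin X$. Let $\widehat G$ be the hypergraph on $X\sqcup\{v\}$ whose nontrivial edges are the sets $e\cup\{v\}$, for $e\in E^+(G)$. Then $\widehat G_X=O_X$ and $\widehat G^X=G$. We evaluate (\ref{eqorder}) on $\widehat G$, for the two orders of the classes $X$ and $\{v\}$:
\[q_X(O_X)\,q_{\{v\}}(O_{\{v\}})=q_{\{v\}}(O_{\{v\}})\,q_X(G).\]
Hence $q_X(G)=q_X(O_X)$, and this is zero by (C4).
\end{proof}

\subsection{Nonnegative coefficients}

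\begin{theo}\label{theopos}
Let $\K$ be an ordered field, for instance $\Q$ or $\mathbb{R}$. Each second coproduct on $(\FH,m,\Delta)$ has a negative coefficient in the basis of hypergraphs.
\end{theo}

\begin{proof}
Assume that all the coefficients of $\delta$ are nonnegative.

\emph{First step: $\delta$ is triangular.} A primitive element with nonnegative coefficients is a multiple of $T_1$, because no cancellation can occur in its reduced coproduct. So $\delta(T_1)=T_1\otimes q(T_1)$. The counit axiom gives $q(T_1)=cT_1$, with $c=\epsilon(T_1)^{-1}>0$.

Let $G$ have $n\geq1$ vertices. Then $q^{*k}(G)=0$ for $k>n$, and $q^{*n}(G)=n!c^nT_1^n$. By (\ref{eqq}) and nonnegativity, each term $G'\otimes G''$ of $\delta(G)$ has $|V(G')|\leq n$, and equality forces $G''=T_1^n$. From $(\id\otimes\epsilon)\circ\delta(G)=G$, we deduce that
\[\delta(G)\in c^nG\otimes T_1^n+\FH_{<n}\otimes\FH.\]
In particular, $\delta(T_2)=c^2T_2\otimes T_1^2+T_1\otimes q(T_2)$. As $(\epsilon\otimes\id)\circ\delta(T_2)=T_2$, we have $q(T_2)\neq0$. Hence $s=\lambda_0(q(T_2))$ is positive.

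The Hopf algebra endomorphism $\phi=\phi_{\lambda_0}$ thus has nonnegative coefficients, and
\[\phi(G)\in c^nG+\FH_{<n},\qquad\phi(T_2)=c^2T_2+sT_1.\]

\emph{Second step: a nonnegative commutator.} Let $f$ be the linear form equal to $1$ on connected hypergraphs with three vertices, and to $0$ on all the others. Since $G_Y\leq G^Y$, each $G\in\calH[X]$ satisfies
\[[\xi,f](G)=\sum_{v\in X}\left(f(G^{X\setminus\{v\}})-f(G_{X\setminus\{v\}})\right)\geq0.\]
So $[\xi\circ\phi,f\circ\phi]=[\xi,f]\circ\phi$ is nonnegative on all hypergraphs. By the first step,
\[\xi\circ\phi=c\xi+s\zeta+(\mbox{degrees}\geq3),\qquad f\circ\phi=c^3f+g+(\mbox{degrees}\geq5),\]
where $g$ is supported in degree $4$. Moreover, $g$ vanishes on disconnected hypergraphs, because $f$ does and $\phi$ is multiplicative. Therefore, for each hypergraph $G$ with five vertices,
\begin{equation}\label{eqpos}
c\,[\xi,g](G)+sc^3[\zeta,f](G)\geq0.
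\end{equation}

\emph{Last step.} Take $X=\{1,2,3,4,5\}$ and
\[E^+(G)=\big\{\{1,3\},\{2,3\},\{1,2,3\},\{3,4\},\{4,5\}\big\}.\]
Then $G^Y=G_Y$, except when $Y\cap\{1,2,3\}=\{1,2\}$. In that case $G^Y$ has the additional edge $\{1,2\}$.

In $[\xi,g](G)$, only $Y=\{1,2,4,5\}$ could contribute. Both $G^Y$ and $G_Y$ are then disconnected, so $[\xi,g](G)=0$. Next,
\[[\zeta,f](G)=\sum_{\substack{X=I\sqcup J\\|I|=2}}\left(\zeta(G_I)f(G^J)-f(G_J)\zeta(G^I)\right).\]
Only $J=\{1,2,4\}$, $J=\{1,2,5\}$ and $I=\{1,2\}$ could contribute. In the first two cases, $G^J$ and $G_J$ are disconnected. In the third, $G_I=T_1^2$, $G^I=T_2$ and $G_J$ is a path. So $[\zeta,f](G)=-1$, and (\ref{eqpos}) becomes $-sc^3\geq0$, a contradiction.
\end{proof}

\subsection{The possible combinations}

\begin{theo}\label{theoclass}
Let $\mathcal{P}$ be a set of properties among \textup{(S), (Z), (G), (I), (N)}. There is a second coproduct on $(\FH,m,\Delta^{(\subset,\cap)})$ with all the properties of $\mathcal{P}$ if, and only if,
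\[\mathcal{P}\subseteq\{\mathrm{(S)},\mathrm{(Z)}\}\qquad\mbox{or}\qquad\mathcal{P}\subseteq\{\mathrm{(G)},\mathrm{(I)}\}.\]
It can then be chosen with counit $\epsilon_\delta$. The same holds for $\Delta^{(\cap,\subset)}$.
\end{theo}

\begin{proof}
Existence is given by Theorem \ref{theomain} and Corollary \ref{corgraphs}. By Lemma \ref{lemq} and Propositions \ref{propint} and \ref{propspecies}, each of (S) and (Z) is incompatible with each of (G) and (I).

A coproduct satisfying (N) is defined over $\Q$. So is its counit, which is the unique solution of a linear system with rational coefficients. Theorem \ref{theopos} then excludes (N).

Finally, as $m$ is commutative, $\Delta$ and its opposite have the same second coproducts.
\end{proof}

\end{document}
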